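\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cX}{\mathcal X}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cD}{\mathcal D}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\be}{\mathbf e}
\newcommand{\D}{\mathrm D}
\newcommand{\head}[1]{\bigskip\centerline{\large\bf #1}\nopagebreak\medskip}
\newcommand{\stat}[1]{\medskip\textbf{#1}}

\begin{document}

\centerline{\large\bf Robust Obstructions to the Finite-Dimensional Reduction}
\centerline{\large\bf of Parabolic Systems on the Circle}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent\textit{Abstract.} We construct two nonempty open sets of
dissipative reaction-diffusion-convection systems on the circle with
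scalar diffusion. For every system in the first set, the final dynamics
cannot be described by a Lipschitz ODE in $\R^N$, and the limit secants
of the attractor at some point fill the whole phase space. For every
system in the second set, such an ODE exists, but there is no smooth
inertial manifold of any dimension. Thus infinite-dimensional final
dynamics can survive all small perturbations of the nonlinearity, and the
conjectured equivalence of the two notions of finite-dimensional
reduction is false.

\head{1. Introduction}

A dissipative semilinear parabolic equation generates a semiflow
$\{\Phi_t\}$ in a Hilbert space $\cX$ with a compact connected
\textit{attractor} $\cA$. There are two established ways of reducing its
behavior at large times to an ODE. The first is to find an
\textit{inertial manifold} \cite{FST,Tem,Zel}, that is, a
finite-dimensional invariant manifold which contains $\cA$ and attracts
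all solutions exponentially. It is taken to be either a
$C^1$-submanifold or a Lipschitz graph over the first eigenfunctions of
the linear part. The second way is due to Romanov \cite{R00}. The
\textit{final dynamics} is called \textit{finite-dimensional} if the
semiflow on $\cA$ is conjugate, by a bi-Lipschitz homeomorphism, to the
flow of a Lipschitz ODE in $\R^N$ on an invariant compact set. The first
property implies the second.

We study these properties for the systems
$$
\partial_tu=\partial_{xx}u+f(x,u)\partial_xu+g(x,u),\qquad
x\in J=\R/2\pi\mathbb Z,\quad u\in\R^m, \eqno(1.1)
$$
with smooth $f$ and $g$. For $m=1$, the final dynamics is
finite-dimensional \cite{R01,Kuk03} and inertial manifolds exist
\cite{KZ2,Kuk26}. Positive results for systems with Dirichlet or Neumann
conditions are given in \cite{KZ1,R22}. For systems on the circle,
Romanov \cite{R21} proved finite-dimensionality under commutativity
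conditions on $f$. On the other hand, Kostianko and Zelik \cite{KZ2}
constructed a system (1.1) with infinite-dimensional final dynamics.

Two basic questions arise here. The example in \cite{KZ2}, like its
abstract predecessor \cite{EKZ}, uses a periodic orbit whose period map
acts as a weighted shift on an infinite chain of modes. This requires
infinitely many exact relations and says nothing about nearby equations.
\textit{Can finite-dimensionality always be restored by a small change of
the nonlinearity?} The second question is whether the two kinds of
reduction differ at all. The hypothesis that they are equivalent is
stated in \cite[Sect.~2]{R21} with a reference to \cite{Zel}; the
question is also discussed in the introduction to \cite{KZ2}.

We answer the first question in the negative and disprove the hypothesis.
A \textit{$\delta$-perturbation} of (1.1) is a system with smooth
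coefficients $f+\varphi$, $g+\gamma$, where
$\|\varphi\|_{C^3}+\|\gamma\|_{C^3}<\delta$ on $J\times\R^m$. The main
results are as follows.

\textit{Let $m=20$ and $L>1$. For each of the following two properties
there are a system $(1.1)$ with $\sup|f|<L$ and a number $\delta>0$ such
that all its $\delta$-perturbations are dissipative and have this
property.}

(A) \textit{At some point of the attractor, the limit secants of the
attractor fill the whole phase space. The final dynamics is not
finite-dimensional, and there is no inertial manifold} (Theorem~5.4).

(B) \textit{The final dynamics is finite-dimensional, but there is no
inertial manifold of class $C^1$} (Theorem~5.5).

The unperturbed system in (B) has no inertial manifold in the form of a
Lipschitz graph over the first eigenfunctions either. No normal
hyperbolicity or rate of attraction is assumed in these statements. The
restriction $L>1$ is sharp, since the final dynamics is always
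finite-dimensional for $\sup|f|<1$ (Remark~6.1).

The obstruction is topological. Both systems contain a suspended Anosov
flow of spatially homogeneous solutions. For each high spectral gap there
is a disc of its orbits, lying in one stable leaf, along which the gap
closes at the center and stays open on the boundary. The eigenlines on
the two sides of the gap form Hopf bundles over the resulting sphere. The
Euler number of these bundles forces the space of secants to gain two
dimensions. The stable disc shrinks to a point, and the secants form a
closed set, so the step can be repeated indefinitely. Only inequalities
and degrees are used, and they are uniform in the number of the gap.

Several ingredients have earlier sources. Transport of modes through
crossings of eigenvalues appears in \cite{EKZ,KZ2}. Comparing dimensions
at two invariant sets is the idea of the counterexamples in
\cite{MSS,R3,R14}. The cone method comes from \cite{MS}, the elimination
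of convection by a change of variable from \cite{Kam,R01,KZ1,R21}, and
the homogenization estimate from \cite{CHS}. The Euler number of a
conical crossing is well known in quantum mechanics \cite{Sim}. For
topological obstructions to dominated splittings of finite-dimensional
cocycles, see \cite{DK}. Our use of stable directions as parameters is
related in spirit to blenders \cite{BD}.

Section~2 collects general facts about secants and cones. The systems are
constructed in Section~3, and the cones for them in Section~4. The main
results are proved in Section~5. Section~6 contains two remarks on their
scope.

\head{2. General information}

Let $X=L^2(J,\R^m)$, with scalar product $(\cdot,\cdot)$ and norm
$\|\cdot\|$. We fix $\alpha\in[1/2,1)$ and take
$\cX=H^{2\alpha}(J,\R^m)$ as the phase space. A bar denotes the mean
value over $J$, and $|\cdot|$ the operator norm of a matrix. Let $P_k$ be
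the orthogonal projection onto the trigonometric polynomials of degree at
most $k$.

We use the standard theory of \cite[Ch.~3, 5]{Hen}. The map
$(t,u)\mapsto\Phi_tu$ is $C^1$ for $t>0$. It depends continuously on
$(f,g)$ in the $C^1$ sense, and so does the local unstable manifold of a
hyperbolic equilibrium. The attractor is the union of all bounded
complete trajectories. The linearization of (1.1) along a solution $u$
has the form
$$
w_t=w_{xx}+b(t,x)w_x+c(t,x)w, \eqno(2.1)
$$
where $b=f(x,u)$. The difference of two solutions satisfies an equation
of the same form. For bounded $b$ and $c$, the evolution operators
$U(t,t')$ of (2.1) map $X$ into $H^\vartheta$, $\vartheta<2$, with norm
$O((t-t')^{-\vartheta/2})$ for $0<t-t'\le1$. They are compact in $\cX$
and injective \cite[Sect.~III.6]{Tem}.

By \cite{R00}, the final dynamics is finite-dimensional if, for some $k$
and $C$,
$$
\|u-\tilde u\|_{\cX}\le C\|P_k(u-\tilde u)\|,\qquad u,\tilde u\in\cA.
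\eqno(\mathrm{GrF})
$$

We call a set $M\supset\cA$ \textit{locally invariant} if each $\Phi_t$
maps some neighborhood of $\cA$ in $M$ into $M$. This covers the inertial
manifolds of equations cut off outside a neighborhood of $\cA$.

\stat{Definition 2.1.} Let $M\supset\cA$ and $u\in\cA$. The set
$\Sigma_u(M)$ of \textit{limit secants} consists of all limits in $\cX$
of sequences $\lambda_i(u_i-\tilde u_i)$, where $\lambda_i>0$,
$u_i,\tilde u_i\in M$ and $u_i,\tilde u_i\to u$.

\medskip
The set of pairs $(u,v)$ with $v\in\Sigma_u(M)$ is closed. If $M$ is
locally invariant, then
$\D\Phi_t(u)\Sigma_u(M)\subset\Sigma_{\Phi_tu}(M)$.

\stat{Definition 2.2.} Let $S(t)$ be isomorphisms of $X$ onto a Hilbert
space, bounded uniformly together with their inverses. Let $\cK(t)$ be
self-adjoint involutions of that space such that the projections
$\Pi(t)=\frac12(\mathrm{Id}+\cK(t))$ have rank $n$. Assume that $S$ and
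$\cK$ are norm continuous. The forms $q_t(w)=(\cK(t)S(t)w,S(t)w)$ are a
\textit{cone of rank $n$ with exponent $\mu(t)$} for (2.1) if all
solutions satisfy
$$
\frac d{dt}\,q_t(w)+2\mu(t)\,q_t(w)\ge c_0\|w\|^2,\qquad c_0>0.
\eqno(2.2)
$$
Here $\mu$ is bounded and measurable.

\medskip
For every cone, the inequality $q\ge0$ is preserved forward in time, and
the inequality $q<0$ is preserved backward in time.

\stat{Lemma 2.3.} \textit{Let the exponent $\mu$ be constant.}

(a) \textit{The map $w\mapsto\Pi Sw(0)$ sends every $n$-dimensional space
of solutions on $[-T,0]$ with $q_{-T}\ge0$ isomorphically onto the range
of $\Pi(0)$.}

(b) \textit{A solution on $(-\infty,0]$ has $q_t\ge0$ for all $t$ if and
only if $\int_{-\infty}^0e^{2\mu t}\|w\|^2dt<\infty$. These solutions
form a space $\cE$, which the map in} (a) \textit{sends isomorphically
onto the range of $\Pi(0)$. Nonzero elements of $\cE$ have $q_t>0$.}

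(c) \textit{Consider equations on intervals $[-T_i,0]$, $T_i\to\infty$,
with cones having the same $\mu$ and $c_0$. Let their coefficients and
operators $S,\cK$ converge locally uniformly to those in} (b). \textit{If
solutions $w_i$ have $q\ge0$ and $\Pi Sw_i(0)\to\xi$, then they converge,
locally uniformly in $\cX$, to the element $w\in\cE$ with
$\Pi Sw(0)=\xi$.}

\stat{Proof.} By (2.2), for $t'<t$,
$$
c_0\int_{t'}^te^{2\mu\tau}\|w\|^2d\tau\le
e^{2\mu t}q_t(w)-e^{2\mu t'}q_{t'}(w). \eqno(2.3)
$$
If $t=0$ and $q_{t'}\ge0$, the right side is at most $\|\Pi Sw(0)\|^2$.
This proves (a), the convergence of the integral in (b), and injectivity
on $\cE$. Conversely, if the integral converges, then
$e^{2\mu t'}q_{t'}\to0$ along a sequence $t'\to-\infty$. Hence (2.3)
gives $q_t>0$ for $w\ne0$. The same bound and the smoothing estimate show
that the sequence in (c) is precompact. Each limit lies in $\cE$ and is
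determined by $\xi$, which proves (c). For surjectivity in (b), apply (a)
to the solutions with $Sw(-T)$ in the range of $\Pi(-T)$ and let
$T\to\infty$. $\Box$

\head{3. Parabolic systems}

From now on $m=20$, $\R^m$ is the sum of ten planes, and $E$ is the
identity matrix. Let $\mathbb B$ be the closed unit ball in $\R^3$, and
let $\be=(0,0,1)$. For $\zeta\in\mathbb B$ put
$$
\Omega=\begin{pmatrix}0&-1\\1&0\end{pmatrix},\qquad
N(\zeta)=\begin{pmatrix}\zeta_1&\zeta_2\\\zeta_2&-\zeta_1\end{pmatrix}.
$$
We also write $\Omega$ for its action on all the planes simultaneously.

\stat{The Anosov flow.} Let $A$ be the automorphism of
$\T^6=\T^4\times\T^2$ given by three copies of the matrix
$\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. We write its
points as $y=(\theta,\eta)$ and use the letter $A$ on the factors as
well. Let $Z$ be the mapping torus of $A$, with coordinates $(y,\tau)$,
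the identification $(y,1)\sim(Ay,0)$, and the flow $\dot\tau=1$. We
identify $\T^6$ with $\{\tau=0\}$. Embed the $7$-dimensional manifold $Z$
in $\R^{15}$. Extend its vector field to a compactly supported field $V$
whose linearized flow exponentially contracts the normal bundle of $Z$.

Choose points $\eta_1,\dots,\eta_m\in\T^2\setminus\{0\}$ which are
homoclinic to $0$ and lie on distinct orbits. Choose a small $r>0$ so
that each $\eta_j$ is at distance more than $4r$ from $0$ and from all
other points of these orbits. Let $I$ be the segment of radius $r$ about
$0$ in the unstable line of $0\in\T^2$, and put
$$
\cG=\T^4\times I,\qquad A^{-1}\cG\subset\cG.
$$
Let $\cD$ be a small closed disc about $0$ in the two-dimensional stable
leaf of $0\in\T^4$. The set
$\mathcal C_j=\cD\times\{\eta_j\}\times[0,1]\subset Z$ is a solid
cylinder. We choose smooth maps $\zeta^j:\R^{15}\to\mathbb B$ with two
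properties:

(i) the supports of $\zeta^j-\be$ are compact and pairwise disjoint, and
the $j$th support meets $Z$ only where $\mathrm{dist}(\eta,\eta_j)<r$ and
$1/4<\tau<3/4$;

(ii) $|\zeta^j|=1$ in a neighborhood of the sphere
$\partial\mathcal C_j$, and $\zeta^j:\partial\mathcal C_j\to
\partial\mathbb B$ has degree one.

To obtain $\zeta^j$, take a map of degree one which equals $\be$ outside
a small disc in the middle of the lateral surface. Extend it to a
neighborhood of that surface, and join it to $\be$ by a cut-off.

\stat{The convection matrices.} Fix $0<a_1<\dots<a_{10}<1$ with
$$
a_1<1/2,\qquad 1-a_{10}<1/2,\qquad 1+\sqrt2\,(1-a_{10})<L.
$$
Let $f_0=a_1\Omega\oplus\dots\oplus a_{10}\Omega$. The operator
$L_0=\partial_{xx}+f_0\partial_x$ is self-adjoint. The eigenvalues
$\lambda_1\le\lambda_2\le\dots$ of $-L_0$ are $0$, of multiplicity $m$,
and $k^2\pm ka_l$, $k\ge1$, each of multiplicity two. An even number
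$$
n=m(2k-1)+2j,\qquad k\ge1,\quad1\le j\le m,
$$
is called a \textit{cut of level $k$ and type $j$}. The gap
$\lambda_{n+1}-\lambda_n$ is of order $k$, and we put
$\mu_n=(\lambda_n+\lambda_{n+1})/2$. For each type we define matrices
$f_j(x,\zeta)$ and $c_j(x,\zeta)$ with $f_j(x,\be)=f_0$ and
$c_j(x,\be)=0$.

The types $j=10\pm l$, $1\le l\le9$, are called \textit{ordinary}. Their
gaps lie between $k^2\pm ka_l$ and $k^2\pm ka_{l+1}$. We put $c_j=0$ and
$\rho=0$. The matrix $f_j$ differs from $f_0$ only on the planes $l$ and
$l+1$. We identify their sum with $\mathbb C^2$, so that $\Omega$ becomes
$i$, and put there
$$
f_j=i\left[\frac{a_l+a_{l+1}}2E+\frac{a_l-a_{l+1}}2
\begin{pmatrix}\zeta_3&\zeta_1-i\zeta_2\\
\zeta_1+i\zeta_2&-\zeta_3\end{pmatrix}\right]. \eqno(3.1)
$$

The types $j=10$ and $j=20$ are called \textit{symmetric}. Their gaps are
$(k^2-ka_1,k^2+ka_1)$ and $(k^2+ka_{10},(k+1)^2-(k+1)a_{10})$. We put
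$(l,\rho)=(1,0)$ and $(l,\rho)=(10,1/2)$, respectively, and
$$
\beta=a_l-2\rho,\qquad R(x)=e^{-\rho x\Omega}.
$$
The matrices $f_j$ and $c_j$ differ from $f_0$ and $0$ only on the plane
$l$, where
$$
f_j=R\,\bigl(\beta\zeta_3\Omega+\beta N(\zeta)+2\rho\Omega\bigr)R^{-1},
\qquad c_j=\beta R\,N(\zeta)(E+\rho\Omega)R^{-1}. \eqno(3.2)
$$
They are $2\pi$-periodic because $R(x+2\pi)=\pm R(x)$. In all cases
$|f_j|<\min(L,2)$ and $|c_j|\le1$.

\stat{The systems.} We write $u=(p,d)$, where $d\in\R^4$ collects the
planes $1$ and $10$, and $p=(\omega,s)\in\R^{15}\times\R$ collects the
other planes. On $\R^{16}$ define the globally Lipschitz field
$$
Y(\omega,s)=\bigl(\chi_1(s)V(\omega)+\chi_2(s)V_1(\omega)
-\chi_3(\omega)\omega,\ Y_0(s)\bigr).
$$
All the functions here are smooth, $0\le\chi_i\le1$, and they are chosen
as follows.
\begin{itemize}
\item $\chi_1=1$ for $|s|\le1/8$ and $\chi_1=0$ for $|s|\ge1/4$.
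\item $\chi_2=0$ for $s\le1/2$ and $\chi_2=1$ for $s\ge3/4$.
\item On an open ball about $0$ containing $Z$ we have
$V_1(\omega)=\omega$ and $\chi_3=0$. Outside a larger ball, $V_1=0$ and
$\chi_3=1$.
\item $Y_0<0$ on $(0,1)$ and $Y_0>0$ on $(1,2)$. Moreover, $Y_0=-s$ for
$s\le1/4$, $Y_0=s-1$ near $1$, and $Y_0=2-s$ for $s\ge7/4$.
\end{itemize}
Let $\varkappa=(1-a_{10})/4$ and $\Gamma=2+1/\varkappa$. We put
$$
f(x,u)=f_0+\chi_1(s)\sum_j\bigl(f_j(x,\zeta^j(\omega))-f_0\bigr),\qquad
g_0(x,u)=(\varepsilon Y(p),0)+\Xi(x,u)u.
$$
The matrix $\Xi$ vanishes on the $p$-components and equals
$-\Gamma E+\chi_1(s)\sum_jc_j(x,\zeta^j(\omega))$ on the $d$-components.
The number $\varepsilon>0$ satisfies
$\varepsilon\,\mathrm{Lip}\,Y\le\varkappa/100$ and one further smallness
condition, imposed in Proposition~4.2. We regard $Z$ as the set of
constant functions with $\omega\in Z$, $s=0$, $d=0$.

The points $u_1$ and $u_2$ with $\omega=0$, $d=0$ and $s=1$, $s=2$,
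respectively, are equilibria. Let $u_*$ be one of them, and let $K$ be a
large integer. We put
$$
g=g_0+\chi\bigl((u-u_*)/r_1\bigr)\bigl(K(K+1)(u-u_*)-g_0\bigr),
\eqno(3.3)
$$
where $\chi$ is a cut-off with values in $[0,1]$, equal to $1$ near $0$.
The coefficients $f,g$ define \textit{system} (A) if $u_*=u_1$ and
\textit{system} (B) if $u_*=u_2$. The linearization at $u_*$ is
$L_0+K(K+1)$. Thus $u_*$ is hyperbolic, and its unstable space is $P_KX$,
of dimension
$$
n_0=m(2K+1).
$$
For given $K$, the quantity $\sup|g-g_0|$ tends to zero with $r_1$. Near
$Z$ the system does not depend on $K$ or $r_1$. The constants will be
fixed in the order $\varepsilon$, $K$, $r_1$, $\delta$.

Let $\sP w=(\bar w_p,0)$ be the mean of the $p$-components of $w$, and
let $\sQ=\mathrm{Id}-\sP$. The $p$-rows of $f$ have no explicit
dependence on $x$ and form a matrix of norm at most $a_{10}$. The
Poincar\'e inequality therefore gives, for any function $u$,
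$$
\begin{aligned}
&\bigl(w_{xx}+f(x,u)w_x+\Xi(x,u)w,\ \sQ w\bigr)\\
&\qquad\le-(1-a_{10})\|w_x\|^2+2\|w_x\|\|w_d\|-(\Gamma-1)\|w_d\|^2\\
&\qquad\le-3\varkappa\|w_x\|^2-\|w_d\|^2\le-\varkappa\|\sQ w\|_{H^1}^2.
\end{aligned}\eqno(3.4)
$$

\stat{Lemma 3.1.} \textit{Let $\sup|g-g_0|\le\delta_1$ and
$\delta\le\delta_1$, where $\delta_1$ is small. Then each
$\delta$-perturbation of system} (A) \textit{or} (B) \textit{is
dissipative, and on its attractor}
$$
\|\sQ u\|_{C^1}=O(\delta_1),\qquad
\partial_t\bar p=\varepsilon Y(\bar p)+O(\delta_1).
$$
\textit{The constants do not depend on $K$ or $r_1$.}

\stat{Proof.} The nonlinearity $F$ has linear growth from $H^1$ to $X$,
so solutions are global. Put $v=\sQ u$. By (3.4) and the bound on
$\varepsilon$,
$$
\frac12\frac d{dt}\|v\|^2\le-\frac\varkappa2\|v\|_{H^1}^2+C\delta_1\|v\|.
$$
Hence eventually $\|v\|=O(\delta_1)$. Further, $v_t=v_{xx}+\sQ F(u)$ with
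$\|\sQ F(u)\|\le C(\|v\|_{H^1}+\delta_1)$. By smoothing, the same bound
eventually holds in each $H^\vartheta$, $\vartheta<2$, and so in $C^1$.
Finally,
$\partial_t\bar p=\varepsilon Y(\bar p)+O(\|v\|_{H^1}+\delta_1)$, and
$Y(p)\cdot p\le-|p|^2/2+C$. $\Box$

\medskip
Extend $\tau$ smoothly to a neighborhood of $Z$ in $\R^{15}$. For $u$
near $\T^6$ in $\cX$, let $\Psi(u)=\Phi_tu$, where $t$ is the time near
$1/\varepsilon$ at which $\tau(\bar\omega)=0$. This is a $C^1$-map which
depends continuously on the perturbation. Without perturbation, $\Psi=A$
on $\T^6$.

\stat{Lemma 3.2.} \textit{There is $r_0>0$ such that the following holds
for small $\delta$.}

(a) \textit{There is a continuous map $h:\T^6\to\cX$ with
$\Psi\circ h=h\circ A$ and $\|h(y)-y\|_\cX=O(\delta)$. A bi-infinite
orbit $\{u^i\}$ of $\Psi$ with $\|u^i-A^iy\|_\cX\le r_0$ for all $i$
coincides with $\{h(A^iy)\}$.}

(b) \textit{Every neighborhood of $Z$ contains a smaller one such that,
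for all sufficiently small $\delta$, trajectories starting in the smaller
neighborhood never leave the larger.}

\stat{Proof.} Linearize the unperturbed system along $Z$. The component
$\sQ w$ satisfies a closed equation and decays exponentially by (3.4). On
the range of $\sP$ we have the linearization of $\varepsilon Y$, which
contracts the directions normal to $Z$. Thus some $\D\Phi_T$ strongly
contracts $\cX/TZ$, and $\Phi_T$ halves the distance to $Z$ near $Z$. A
perturbation changes $\Phi_t$, $0\le t\le T$, by $O(\delta)$. This proves
(b).

The operator $\D\Psi$ annihilates the direction of the flow, so one of
its iterates contracts $\cX/T\T^6$. Consider the operator
$$
\{\xi_i\}\mapsto\{\xi_{i+1}-\D\Psi(A^iy)\xi_i\}
$$
on bounded sequences in $\cX$. On sequences tangent to $\T^6$ it is
invertible because $A$ is hyperbolic. On the quotient it is invertible by
the Neumann series. Hence it is invertible, uniformly in $y$. The same
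holds for $\xi\mapsto\xi\circ A-\D\Psi\,\xi$ on $C(\T^6,\cX)$. The
contraction principle in these two spaces gives (a), as in the classical
proof of structural stability \cite[Ch.~2, 18]{KH}. $\Box$

\medskip
Let $u_y(t)$ be the complete trajectory with $u_y(0)=h(y)$. It lies in
$\cA$ and passes through $h(A^iy)$ at times $t_i(y)$ which are continuous
in $y$.

\head{4. Invariant cones}

Fix a small $\varepsilon_0>0$. A piece of a trajectory of the perturbed
system is called \textit{$j$-admissible} if $\zeta^i(\bar\omega(t))=\be$
on it for all $i\ne j$, and if the trajectory is $\varepsilon_0$-close to
$Z$ on this piece and during the preceding unit of time. We then write
$\zeta=\zeta(t)=\zeta^j(\bar\omega(t))$. If also $\zeta\equiv\be$, the
piece is called \textit{quiet}.

In this section $o(1)$ denotes quantities which tend to zero with
$\varepsilon_0$ and $\delta$, uniformly in the cut and the trajectory.
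The coefficients are bounded in $C^3$, so smoothing bounds admissible
pieces in $H^3$. By interpolation and the equation,
$$
\|u-\bar u\|_{C^2}+|\bar d|+\|u_t-(\varepsilon Y(\bar p),0)\|_{C}=o(1),
\qquad|\zeta_t|\le C\varepsilon+o(1). \eqno(4.1)
$$
The constant $C$ does not depend on $\varepsilon$.

Let $n$ be a cut of large level $k$ and type $j$, and put
$\kappa=k+\rho$. The substitution $w=Rz$, $R=e^{-\rho x\Omega}$, turns
(2.1) into an equation of the same form with coefficients
$$
b^\rho=R^{-1}bR-2\rho\Omega,\qquad
c^\rho=R^{-1}cR+\rho^2E-\rho\,b^\rho\Omega. \eqno(4.2)
$$
It acts on periodic functions if $\rho=0$ and on antiperiodic ones if
$\rho=1/2$. The matrix $B(\zeta)=R^{-1}f_jR-2\rho\Omega$ does not depend
on $x$. The self-adjoint operator $\partial_{xx}+B(\be)\partial_x$ has
the eigenfunctions of $R^{-1}L_0R$, with eigenvalues changed by $O(1)$.
We split the space of functions $z$ as
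$$
X^-\oplus X^\flat\oplus X^+,
$$
where $X^-$ is spanned by the first $n-2$ eigenfunctions and $X^\flat$ by
the next four.

The space $X^\flat$ consists of the functions
$\mathrm{Re}(z_\kappa e^{i\kappa x})$, where $z_\kappa$ runs over a
two-dimensional subspace of $\mathbb C^m$. We identify it with
$\mathbb C^2$. For a symmetric type, this subspace is the complexified
plane $l$. For an ordinary type, it is an eigenspace of $\Omega$ in the
complexified sum of the planes $l$ and $l+1$.

All three spaces are invariant under $\partial_{xx}+B(\zeta)\partial_x$
for every $\zeta\in\mathbb B$. Indeed, at each frequency, $\zeta$ affects
only one or two subspaces of the kind just described, and each of them
lies in a single summand. On such a subspace, the eigenvalues of the
self-adjoint part of the operator stay between their two values at
$\zeta=\be$. Hence, for $\mu$ within $O(1)$ of $\mu_{n-2}$, $\mu_n$ or
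$\mu_{n+2}$,
$$
\mp\bigl(\mu z+z_{xx}+B(\zeta)z_x,\ z\bigr)\ge
c_1\bigl(k\|z\|^2+k^{-1}\|z_x\|^2\bigr),\qquad z\in X^\pm. \eqno(4.3)
$$
Here $c_1>0$ depends only on the numbers $a_l$. To check (4.3), note that
the distance from $\mu$ to the relevant eigenvalues is at least a
multiple of $k$, and at frequencies $\kappa'>4k$ it is at least
$\kappa'^2/2$. In the same way, (4.3) holds on $X^\flat$ with the sign
$-$ on the left for $\mu=\mu_{n-2}$, and with the sign $+$ for
$\mu=\mu_{n+2}$.

We use the involutions
$$
\cK^-=(1,-1,-1),\qquad\cK=(1,Q,-1),\qquad\cK^+=(1,1,-1) \eqno(4.4)
$$
of $X^-\oplus X^\flat\oplus X^+$. Here $Q$ is a traceless Hermitian
involution of $\mathbb C^2$. Such involutions form a two-dimensional
sphere. For an ordinary type and $|\zeta|=1$, we take for $Q$ the sign of
$\mu_n+\partial_{xx}+B(\zeta)\partial_x$ on $X^\flat$. Up to sign and
complex conjugation, it is the last matrix in (3.1).

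\stat{Lemma 4.1.} \textit{There is $\delta_0>0$ with the following
property. Suppose that $z_t=z_{xx}+bz_x+cz$, where
$|b-B(\zeta(t))|\le\delta_0$ and $|c|,|\zeta_t|\le C_0$. If
$k\ge k(C_0)$, then $\cK^\pm$ define cones of ranks $n\pm2$ with
exponents $\mu_{n\pm2}$. For an ordinary type and $|\zeta|\equiv1$, the
involution $\cK$ defines a cone of rank $n$ with exponent $\mu_n$.}

\textit{Likewise, if $|b-f_0|\le\delta_0$ and $|c|\le C_0$ in $(2.1)$,
then $\mathrm{sign}(\mu_n+L_0)$ defines a cone with exponent $\mu_n$ for
every cut of level $k\ge k(C_0)$.}

\stat{Proof.} For each of these involutions and $q=(\cK z,z)$, we have
$$
\tfrac12q_t'+\mu q=\bigl(\cK(\mu z+z_{xx}+Bz_x),z\bigr)
+\bigl(\cK((b-B)z_x+cz),z\bigr)+\tfrac12(\cK_tz,z),
$$
where $q_t'$ is the derivative along the solution, and $B=f_0$ in the
last case. After decreasing $c_1$, the first term is at least
$c_1(k\|z\|^2+k^{-1}\|z_x\|^2)$. This follows from (4.3) and the
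corresponding estimates on $X^\flat$. The other terms are bounded by
$$
\tfrac12\delta_0\bigl(k\|z\|^2+k^{-1}\|z_x\|^2\bigr)+CC_0\|z\|^2,
$$
with $C$ independent of $k$. Take $\delta_0=c_1$. $\Box$

\medskip
We call the last cone in the lemma \textit{standard}. For $n=m(2k+1)$ its
projection $\Pi$ is $P_k$. The lemma does not give a cone of rank $n$ for
a symmetric type, because there the gap of order $k$ closes on a part of
the sphere $|\zeta|=1$. The matrices $c_j$ were introduced to keep a gap
of order one on that part.

\stat{Proposition 4.2.} \textit{Let $\varepsilon$, and then
$\varepsilon_0$ and $\delta$, be sufficiently small. There is an even
number $n_*$, independent of $K$ and $r_1$, such that the following holds
for every cut $n\ge n_*$ of type $j$.}

\textit{Along $j$-admissible pieces, the linearized equation has cones
$q^\pm$ of ranks $n\pm2$ with exponents $\mu_{n\pm2}$. Where $|\zeta|=1$,
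it also has a cone $q$ of rank $n$, whose exponent equals $\mu_n$ when
$\zeta=\be$. These cones have a common operator $S$ and involutions of
the form $(4.4)$. The operators $S$ and $Q$ are continuous functions of
the point $u$. Under a fixed isometric identification of the sphere of
involutions with $\partial\mathbb B$, we have $Q\cdot\zeta>0$.}

\stat{Proof.} For an ordinary type, take $S=\mathrm{Id}$ and apply
Lemma~4.1. Let the type be symmetric. We call the plane $l$
\textit{inner} and the sum of the other planes \textit{outer}. By (3.2),
(4.1) and (4.2),
$$
b^\rho=B(\zeta)+o(1)\ \text{ in }C^1(J),\qquad
\partial_tb^\rho=\partial_tB(\zeta)+o(1)\ \text{ in }C(J).
$$
The matrix $c^\rho$ is bounded, and its inner diagonal block is
$$
\beta N(\zeta)-\nu E+o(1),\qquad\nu=\Gamma-\rho^2-\rho\beta\zeta_3.
\eqno(4.5)
$$

\textit{Step 1: reduction to constant convection.} We solve the equation
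$$
2G_x+b^\rho G=G\tilde B \eqno(4.6)
$$
for a periodic matrix $G\in C^1(J)$ near $E$ and a constant
block-diagonal matrix $\tilde B$. We normalize $G$ by requiring the
diagonal blocks of $\bar G$ to be identity matrices.

At $b^\rho=\tilde B=B(\zeta)$, $G=E$, the linearization in the unknowns is
$$
(G_1,B_1)\mapsto2\partial_xG_1+[B,G_1]-B_1.
$$
It is a Fredholm operator of index zero with values in $C(J)$. The inner
eigenvalues of $B(\zeta)$ have modulus at most $|\beta|$. The outer
eigenvalues $\pm i(a_{l'}-2\rho)$, $l'\ne l$, have modulus in
$(|\beta|,1)$. Therefore the operator $2ik'+[B,\cdot\,]$ is invertible
for all integers $k'\ne0$, and $[B,\cdot\,]$ is invertible on the
off-diagonal blocks. Thus the linearization is an isomorphism.

By the implicit function theorem and local uniqueness, $G$ and $\tilde B$
are smooth functions of $b^\rho$ in a $C(J)$-neighborhood of the compact
set $B(\mathbb B)$. On that set $G=E$ and $\tilde B=b^\rho$. Hence
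$$
G-E,\quad G_x,\quad G_t,\quad\tilde B-B(\zeta),\quad
\partial_t(\tilde B-B(\zeta))
$$
are all $o(1)$. Differentiating (4.6) gives $G_{xx}=o(1)$ as well. The
function $z=Sw=G^{-1}R^{-1}w$ satisfies
$$
z_t=z_{xx}+\tilde Bz_x+\tilde cz,\qquad
\tilde c=G^{-1}(G_{xx}+b^\rho G_x+c^\rho G-G_t)=c^\rho+o(1).
$$
Lemma~4.1 now provides $q^\pm$.

\textit{Step 2: the middle cone.} Let $|\zeta|=1$. Write the inner block
of $\tilde B$ as $\beta_0E+\beta_1\Omega+\tilde N$, where $\tilde N$ is
real, symmetric and traceless. Then $\beta_1=\beta\zeta_3+o(1)$ and
$\tilde N=\beta N(\zeta)+o(1)$. In particular,
$$
\varrho:=(|\tilde N|^2+\beta_1^2)^{1/2}=|\beta|+o(1).
$$
Take a smooth cut-off $\chi_4$ with values in $[0,1]$, equal to $1$ on
$[0,1/4]$ and to $0$ on $[1/2,\infty]$. Put
$$
\psi=\beta_1\chi_4(|\tilde N|/|\beta_1|),\qquad
Q=\frac{\tilde N+i\psi\Omega}{(|\tilde N|^2+\psi^2)^{1/2}}.
$$
Since $\tilde N$ and $\Omega$ anticommute, $Q$ is a traceless Hermitian
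involution. Its coordinates in the basis of Pauli matrices have positive
scalar product with $\beta\zeta$. By (4.1),
$|Q_t|\le C\varepsilon+o(1)$, with $C$ independent of $\varepsilon$. We
fix $\varepsilon$ so that $C\varepsilon<|\beta|/100$ for both symmetric
types.

The matrix $\Omega\tilde N$ is real and symmetric, and
$\tilde N^2=|\tilde N|^2E$. Hence the Hermitian part of
$$
(\tilde N+i\psi\Omega)\bigl(i\kappa(\beta_0E+\beta_1\Omega+\tilde N)
+\tilde N\bigr)
$$
equals
$$
\kappa\psi(\beta_1E-\Omega\tilde N)+|\tilde N|^2E\ \ge\
\bigl(\kappa|\psi|(|\beta_1|-|\tilde N|)+|\tilde N|^2\bigr)E. \eqno(4.7)
$$
Divide this by $(|\tilde N|^2+\psi^2)^{1/2}\le\varrho$. If
$|\tilde N|>|\beta_1|/4$, the result is at least $\varrho/17$, and we put
$\mu(t)=\kappa^2+\nu$. If $|\tilde N|\le|\beta_1|/4$, the result is at
least $\kappa\varrho/2$, and we put $\mu(t)=\mu_n$. This is permissible
because $\mu_n=\kappa^2+O(1)$. The second case includes $\zeta=\be$.

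Write $z=z^\flat+z^\sharp$ with $z^\sharp\in X^-\oplus X^+$. The operator
$\partial_{xx}+\tilde B\partial_x$ preserves this decomposition. We use
(4.5) and (4.7) on $z^\flat$, and (4.3) with $\tilde B-B=o(1)$ on
$z^\sharp$. For large $k$ this gives
$$
\tfrac12q_t'+\mu(t)q\ge\frac{|\beta|}{40}\|z^\flat\|^2
+\frac{c_1k}2\|z^\sharp\|^2-C\|z^\sharp\|\|z\|
\ge\frac{|\beta|}{80}\|z\|^2.\quad\Box
$$

We increase $n_*$ so that the standard cones of ranks $n\ge n_*$ also
exist along quiet pieces. We then fix $K$ with $n_0>n_*+2$.

\stat{Corollary 4.3.} \textit{Let a two-dimensional sphere be mapped
continuously to points of $j$-admissible pieces at which $|\zeta|=1$.
Suppose that $\zeta$ has degree $\pm1$ on this sphere. Then no continuous
$X$-valued function $w$ on the sphere satisfies $q^+(w)\ge0>q(w)$
everywhere. Likewise, none satisfies $q(w)\ge0>q^-(w)$ everywhere.}

\stat{Proof.} The difference $q^+(w)-q(w)$ is twice the squared norm of
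the component of $Sw$ in the $(-1)$-eigenline of $Q$. In the first case
this component would be a nonvanishing section of the bundle of these
eigenlines. But $Q$ has degree $\pm1$, since $Q\cdot\zeta>0$. Hence this
is a Hopf bundle, with Euler number $\pm1$, and it has no such section.
In the second case use the $(+1)$-eigenline. $\Box$

\head{5. Main results}

For $y\in\cG$, the trajectory $u_y$ is quiet on $(-\infty,0]$. For even
$n\ge n_*$, let $\cE_n(y)$ be the space of values $w(0)$ of those
solutions of the linearized equation along $u_y$ for which
$$
\int_{-\infty}^0e^{2\mu_nt}\|w\|^2dt<\infty.
$$
By Lemma~2.3, it has dimension $n$, and it is described by the inequality
$q_t\ge0$, $t\le0$, for any of our cones of rank $n$. Clearly,
$\cE_n(y)\subset\cE_{n+2}(y)$.

\stat{Lemma 5.1.} \textit{Let $y\in\cG$ and $1\le j\le m$. For each large
integer $T$ there is a continuous family $y_\sigma\in\T^6$,
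$\sigma\in\cD$, with the following properties.}

(a) \textit{As $T\to\infty$, $y_\sigma\to y$ uniformly in $\sigma$. For
fixed $T$ and all large $i$, $A^{-i}y_\sigma\in\cG$.}

(b) \textit{The trajectory $u_{y_\sigma}$ is $j$-admissible on
$(-\infty,0]$ and is quiet there outside the interval
$[t_{-T},t_{-T+1}]$. If $\sigma\in\partial\cD$, then $|\zeta|=1$ for all
$t\le0$.}

(c) \textit{For $0\le i_1<T\le i_2$, the map $\zeta$ takes the boundary
of the cylinder}
$$
\{(\sigma,t):\ \sigma\in\cD,\ t_{-i_2}(y_\sigma)\le t\le
t_{-i_1}(y_\sigma)\} \eqno(5.1)
$$
\textit{to $\partial\mathbb B$ with degree $\pm1$.}

\stat{Proof.} Let $y=(\theta,\eta)$. The stable leaves of $A$ on $\T^4$
are dense. By compactness, there are stable vectors $\sigma_T$, bounded
uniformly in $T$, such that $A^{-T}\theta+\sigma_T$ is
$\varepsilon_0$-close to $0$. Using the group structure of the torus, put
$$
y_\sigma=\bigl(\theta+A^T(\sigma_T+\sigma),\ \eta+A^T\eta_j\bigr).
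$$
The $\eta$-coordinate of $A^{-i}y_\sigma$ is $A^{-i}\eta+A^{T-i}\eta_j$.
Since $\eta_j$ is homoclinic to $0$, this gives (a). For $i\ge0$,
$i\ne T$, this coordinate is at distance more than $3r$ from all the
points $\eta_1,\dots,\eta_m$. For $i=T$ it tends to $\eta_j$ as
$T\to\infty$. Thus on $[t_{-T},t_{-T+1}]$ the mean values $\bar\omega$
trace a cylinder uniformly close to $\mathcal C_j$. For small
$\varepsilon_0$ and $\delta$, assertions (b) and (c) follow from
properties (i) and (ii) of $\zeta^j$. $\Box$

\medskip
The next assertion is the main step of the argument.

\stat{Lemma 5.2.} \textit{Let $M\supset\cA$ be locally invariant. Suppose
that, for some even $n\ge n_*$,}
$$
\cE_n(y)\subset\Sigma_{h(y)}(M)\quad\text{for all }y\in\cG. \eqno(5.2)
$$
\textit{Then $\Sigma_{h(y)}(M)=\cX$ for all $y\in\cG$.}

\stat{Proof.} We first show that (5.2) holds for $n+2$. Let $y\in\cG$ and
$v\in\cE_{n+2}(y)$. By closedness, we may assume that $v\notin\cE_n(y)$.
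Let $j$ be the type of $n$, and use the cones of Proposition~4.2. The
backward solution $w$ through $v$ satisfies $q(w)<0$ at some time, and
hence at all earlier times. Fix $i_1$ such that $q(w)<0$ at
$t_{-i_1}(y)$.

Take the family of Lemma~5.1 with $T>i_1$. By Lemma~2.3, along each
$u_{y_\sigma}$ there is a unique solution $w_\sigma$ on $(-\infty,0]$
such that $q^+\ge0$ and $\Pi^+Sw_\sigma(0)=\Pi^+Sv$. Here the operator
$S$ on the right is taken at $h(y)$. This solution is continuous in
$\sigma$. As $T\to\infty$, it tends to $w$ locally uniformly in time and
uniformly in $\sigma$.

For large $T$ we therefore have $q(w_\sigma)<0$ on the top of the
cylinder (5.1). By backward invariance, the same holds on its lateral
surface. Since $q^+\ge0$ everywhere, Corollary~4.3 shows that $q\ge0$ at
some point $\sigma(i_2)$ of the bottom. By forward invariance,
$q(w_{\sigma(i_2)})\ge0$ on $[t_{-i_2},t_{-T}]$.

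Let $i_2\to\infty$, and let $\sigma$ be a limit point of $\sigma(i_2)$.
Then $q(w_\sigma)\ge0$ for all $t\le t_{-T}$. For large $i$, this means
that
$$
w_\sigma(t_{-i})\in\cE_n(A^{-i}y_\sigma).
$$
By (5.2), this vector is a limit secant. By invariance,
$w_\sigma(0)\in\Sigma_{h(y_\sigma)}(M)$. Letting $T\to\infty$, we obtain
$v\in\Sigma_{h(y)}(M)$.

By induction, (5.2) holds for all larger even $n$. It remains to prove
that $\bigcup_n\cE_n(y)$ is dense in $\cX$. For $t<0$, let $\cE_n^t$ be
the space of values at time $t$ of the solutions defining $\cE_n(y)$. Let
$\Pi_n$ be the projection of the standard cone. By Lemma~2.3, $\cE_n^t$
is the graph of an operator of norm at most one over the range of
$\Pi_n$. A vector $\xi\in X$ orthogonal to all $\cE_n^t$ therefore
satisfies
$$
\|\Pi_n\xi\|\le\|\xi-\Pi_n\xi\|\to0,
$$
and so $\xi=0$. Thus $\bigcup_n\cE_n^t$ is dense in $X$. The operator
$U(0,t):X\to\cX$ is bounded and maps $\cE_n^t$ onto $\cE_n(y)$. Hence the
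closure of $\bigcup_n\cE_n(y)$ contains $U(0,t)v$ for every $v\in\cX$.
Finally, $U(0,t)v\to v$ in $\cX$ as $t\to0$. $\Box$

\stat{Lemma 5.3.} \textit{For system} (A) \textit{and all sufficiently
small $\delta$, condition $(5.2)$ holds with $M=\cA$ and $n=n_0$.}

\stat{Proof.} First let $\delta=0$. Fix a small $s_0>0$ and consider the
constant functions with $\omega\in\cG$, $s=s_0$, $d=0$. Follow their
trajectories backward. While $\chi_1(s)\ne0$, the point $\omega$ moves
along $Z$ with $\eta\in I$, and so avoids the supports of all
$\zeta^j-\be$. After that, $\omega\to0$ and $s\to1$. The modification
(3.3) changes only the speed of this motion.

Thus these points lie on the unstable manifold of $u_1$. Along their
backward trajectories, the linearized equation has coefficients
independent of $x$ and commutes with $P_K$. Its solutions in $P_KX$ decay
exponentially as $t\to-\infty$. By the count of dimensions, $P_KX$ is the
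tangent space of the unstable manifold at these points.

Now let $\delta$ be small, and let $W\subset\cA$ be the unstable manifold
of the continuation of $u_1$. There is a continuous map $y\mapsto\hat y$
from $\cG$ to $W$ such that $\|\hat y-y\|_\cX=O(s_0)$ and $T_{\hat y}W$
lies in the standard cone of rank $n_0$. By Lemma~3.2(b), the forward
$\Psi$-orbits of the points $\hat y$ stay $\varepsilon_1$-close to
$\T^6$. Here $\varepsilon_1$ is as small as we please if $s_0$ and
$\delta$ are small.

Let $y\in\cG$, let $T$ be large, and put $y'=A^{-T}y$. If $\xi$ is an
unstable vector of $A$ with $|\xi|\le r/2$, then $y'+\xi\in\cG$. Let
$y_i$ be the point of $\T^6$ nearest to $u^i=\Psi^i(\widehat{y'+\xi})$.
Then $y_{i+1}=Ay_i+\epsilon_i$, where $\epsilon_i=O(\varepsilon_1)$
depends continuously on $\xi$. Thus $y_i=A^iy'+\Delta_i$, where the
vectors $\Delta_i\in\R^6$ satisfy
$$
\Delta_0=\xi+O(\varepsilon_1),\qquad\Delta_{i+1}=A\Delta_i+\epsilon_i.
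$$
The unstable component of $\Delta_0+\sum_{i\ge0}A^{-i-1}\epsilon_i$,
taken term by term, is a continuous function of $\xi$ of the form
$\xi+O(\varepsilon_1)$. By Brouwer's theorem, it vanishes for some $\xi$.
For this $\xi$ we have $\Delta_i=O(\varepsilon_1)$ for all $i\ge0$.

For small $\varepsilon_1$, the trajectory from $u^0$ to $u^T$ is
therefore quiet, and $\|u^i-A^iy'\|_\cX\le r_0$ for all $i\ge0$. By the
compactness of $\cA$ and Lemma~3.2(a), $u^{T+i}\to h(A^iy)$ for each
fixed $i\in\mathbb Z$ as $T\to\infty$.

Let $v\in\cE_{n_0}(y)$. By Lemma~2.3(a), the image of $T_{u^0}W$ at $u^T$
contains a vector $v_T$ with $P_Kv_T=P_Kv$. This vector belongs to
$\Sigma_{u^T}(\cA)$, since $W\subset\cA$. By Lemma~2.3(c), $v_T\to v$ in
$\cX$. Hence $v\in\Sigma_{h(y)}(\cA)$. $\Box$

\stat{Theorem 5.4.} \textit{For small $r_1$ there is $\delta>0$ such that
every $\delta$-perturbation of system} (A) \textit{is dissipative and
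satisfies $\Sigma_u(\cA)=\cX$ at some point $u\in\cA$. Its final dynamics
is not finite-dimensional. Its attractor lies in no Lipschitz graph over
a finite-dimensional subspace and in no $C^1$-submanifold of positive
codimension. In particular, it has no inertial manifold.}

\stat{Proof.} The first assertion follows from Lemmas~3.1, 5.2 and~5.3.
If the final dynamics were finite-dimensional, then $\Phi_1$ would have a
Lipschitz inverse on $\cA$. This would give
$\|\D\Phi_1(u)v\|_\cX\ge c\|v\|_\cX$, with $c>0$, for all
$v\in\Sigma_u(\cA)=\cX$. But $\D\Phi_1(u)$ is compact. Similarly, for a
Lipschitz graph containing $\cA$, a projection of finite rank would be
bounded below on $\cX$. Finally, the limit secants of a $C^1$-submanifold
lie in its tangent space. $\Box$

\stat{Theorem 5.5.} \textit{For small $r_1$ there is $\delta>0$ such that
every $\delta$-perturbation of system} (B) \textit{is dissipative and has
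the following properties.}

(a) \textit{Condition} (GrF) \textit{holds, so the final dynamics is
finite-dimensional.}

(b) \textit{No locally invariant finite-dimensional $C^1$-submanifold of
$\cX$ contains $\cA$.}

\noindent\textit{For system} (B) \textit{itself, the following also
holds.}

(c) \textit{No locally invariant Lipschitz graph over an open subset of
the span of the first $N$ eigenfunctions of $-\partial_{xx}$ contains
$\cA$, whatever $N$ is.}

\stat{Proof.} (a) Let $\delta_1$ in Lemma~3.1 be small. On the attractor
we have $\partial_t\bar s<0$ when $\bar s=1/2$, and $\partial_t\bar s>0$
when $\bar s=3/2$. Therefore the sets
$$
\cA_1=\cA\cap\{\bar s<3/2\},\qquad\cA_2=\cA\cap\{\bar s>1/2\}
$$
are invariant backward in time. Let $w=u-\tilde u$ be the difference of
two trajectories in $\cA$.

Suppose first that both lie in $\cA_1$ at $t=0$. For $t\le0$ they avoid
the support of the modification (3.3). Their $x$-derivatives and
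$d$-components are $O(\delta_1)$. Hence
$$
w_t=w_{xx}+f(x,u)w_x+\Xi(x,u)w+F_1,\qquad
\|F_1\|\le\bigl(\varkappa/100+O(\delta_1)\bigr)\|w\|_{H^1}.
$$
The $p$-rows of $f(x,u(x))$ are constant in $x$ up to $O(\delta_1)$, so
$\|\sP(fw_x)\|=O(\delta_1)\|w_x\|$. Put
$\Theta=\|\sQ w\|^2-\|\sP w\|^2$. By (3.4),
$$
\frac12(\Theta'+\varkappa\Theta)\le
-\frac\varkappa2\|\sQ w\|_{H^1}^2-\frac\varkappa2\|\sP w\|^2
+\frac\varkappa{50}\|w\|_{H^1}^2\le0.
$$
Since $\Theta$ is bounded for $t\le0$, we obtain $\Theta(0)\le0$.

Suppose next that both trajectories lie in $\cA_2$ at $t=0$. Then
$s(t,x)>1/4$ for $t\le0$. Thus $w$ satisfies (2.1) with $b=f_0+\varphi$
and with $c$ bounded uniformly on the attractor. By Lemma~4.1, for some
large $k$ there is a standard cone with projection $P_k$ and positive
exponent. Since $w$ is bounded, Lemma~2.3(b) gives
$\|w(0)-P_kw(0)\|\le\|P_kw(0)\|$.

In the remaining case, the two mean values $\bar s$ differ by at least
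$1$ at $t=0$. So in all cases $\|w\|\le C\|P_kw\|$, and by invariance
this holds at all times. Integration by parts in (2.1) gives
$\|P_kw_t\|\le C\|w\|\le C\|P_kw\|$. Hence
$\|w(-1)\|\le C\|P_kw(0)\|$, and smoothing yields (GrF).

(b) Suppose that $M$ is such a manifold. The attractor is connected and
contains the unstable manifold of the continuation of $u_2$. Hence the
dimension of $M$ along $\cA$ is constant and is at least $n_0$. The
tangent spaces $T_uM$, $u\in\cA$, form a continuous bundle. By
injectivity, $\D\Phi_t$ acts on it by isomorphisms. By compactness, the
backward solutions in this bundle grow at most at a fixed exponential
rate. Thus, for large even $n$,
$$
T_{h(y)}M\subset\cE_n(y)\quad\text{for all }y\in\cG.
$$
Take the least such $n\ge n_*$. Then $n\ge n_0>n_*+2$, and there are
$y\in\cG$ and $v\in T_{h(y)}M\setminus\cE_{n-2}(y)$.

We use the cones of Proposition~4.2 for the cut $n$. The backward
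solution through $v$ satisfies $q>0>q^-$ at some time $t_{-i_1}(y)$. Take
the family of Lemma~5.1 for the type of $n$. Let $w_\sigma$ be the
backward solution tangent to $M$ whose value at $t=0$ is the orthogonal
projection of $v$ onto $T_{h(y_\sigma)}M$. It is continuous in $\sigma$.
For large $T$, we have $q>0>q^-$ on the top of the cylinder (5.1).

By backward invariance, $q^-<0$ on the whole cylinder. Choose $i_2$ so
large that $A^{-i_2}y_\sigma\in\cG$ for all $\sigma$. On the bottom,
$w_\sigma$ lies in $\cE_n(A^{-i_2}y_\sigma)$, so $q\ge0$ there. By
forward invariance, $q\ge0$ on the lateral surface as well. Thus
$q\ge0>q^-$ on the entire boundary, which contradicts Corollary~4.3.

(c) Now $\delta=0$ and $h(y)=y$. Suppose that $M$ is such a graph. As in
(b), $N\ge n_0$, so the span of the first $N$ eigenfunctions contains
$P_KX$. For $y\in\cG$, the linearized equation along $u_y$ has
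coefficients independent of $x$ for $t\le0$. It commutes with $P_K$, and
$\cE_{n_0}(y)=P_KX$.

Let $w\ne0$ be a solution with values in $P_KX$, and let $t<-1$. Consider
the difference quotients of the graph at $u_y(t)$ in the direction
$w(t)$. They have a weak limit point $w(t)+v$, where $P_Kv=0$ and
$\|v\|\le C\|w(t)\|$. Since $U(0,t)$ is compact,
$$
w(0)+U(0,t)v\in\Sigma_y(M).
$$
Apply (2.2) for the standard cone to $w$ and to $U(\cdot,t)v$ separately.
This gives
$$
\|U(-1,t)v\|\le Ce^{c_0(t+1)}\|w(-1)\|.
$$
By smoothing, $U(0,t)v\to0$ in $\cX$ as $t\to-\infty$. Hence
$w(0)\in\Sigma_y(M)$, and (5.2) holds with $n=n_0$. By Lemma~5.2,
$\Sigma_y(M)=\cX$. This is impossible for a Lipschitz graph over a
finite-dimensional space. $\Box$

\head{6. Concluding remarks}

\textbf{Remark 6.1.} If system (1.1) is dissipative and $\sup|f|<1$, then
its final dynamics is finite-dimensional. This is the classical spectral
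gap argument \cite{Zel}. Indeed, for $\mu=k(k+1)$ and all integers
$\kappa$,
$$
|\mu-\kappa^2|\ge\frac{1-O(1/k)}2
\bigl(\mu^{1/2}+\mu^{-1/2}\kappa^2\bigr).
$$
As in Lemma~4.1, for large $k$ the involution $2P_k-\mathrm{Id}$ defines
a cone for differences of solutions on $\cA$. Condition (GrF) then
follows as in Theorem~5.5(a). Together with Theorem~5.4, this shows that
$\sup|f|=1$ is the exact threshold beyond which open sets of systems with
infinite-dimensional final dynamics appear.

\stat{Remark 6.2.} The perturbations considered here leave the diffusion
matrix unchanged, and the number $m=20$ has not been optimized. Part (c)
of Theorem~5.5 is proved for one system, which suffices to separate the
two kinds of reduction in the Lipschitz setting of \cite{Zel}. We do not
know whether it holds on an open set, or for Lipschitz graphs over
arbitrary finite-dimensional subspaces.

\renewcommand{\refname}{\centerline{\large\bf References}}
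\end{document}
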